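\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}

\title{Thresholds for $(n,q,2)$-Steiner Systems via Explicit Absorbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
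We give a short proof of the theorem of Delcourt, Kelly, and Postle that, for admissible $n$ and $p\ge n^{-(q-6)/2}$, the random hypergraph $\cG^{(q)}(n,p)$ asymptotically almost surely contains an $(n,q,2)$-Steiner system. The proof assumes no theorem on the existence of designs or absorbers, and it works already for $p\ge Cn^{-(q-2)/2}\log n$.
\end{abstract}

\section{Introduction}

An \textit{$(n,q,r)$-Steiner system} is a family of $q$-subsets of an $n$-set that covers each $r$-subset exactly once. Counting shows that one can exist only if $\binom{q-i}{r-i}$ divides $\binom{n-i}{r-i}$ for $0\le i<r$, and we call such $n$ \textit{admissible}. Wilson~\cite{W75} proved for $r=2$, and Keevash~\cite{K14} for all $r$, that every large admissible $n$ is the order of a Steiner system. Further proofs were found by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}, by Delcourt and Postle~\cite{DP}, and by Keevash~\cite{K24}.

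Now suppose that only a random selection of $q$-sets may be used. Let $\cG^{(q)}(n,p)$ be the hypergraph on $n$ vertices that contains each $q$-set with probability $p$, independently. How large must $p$ be for it to contain a Steiner system? Johansson, Kahn, and Vu~\cite{JKV} answered this for $r=1$. For $(q,r)=(3,2)$ it was answered by Jain and Pham~\cite{JP} and by Keevash~\cite{K22}, following work in~\cite{SSS,KKKMO}. The expected answer in general is as follows.

\begin{conj}[Kang, Kelly, K\"uhn, Methuku, and Osthus~\cite{KKKMO}]\label{conj}
Fix $q>r\ge1$. For admissible $n$ and $p=\omega(n^{r-q}\log n)$, asymptotically almost surely there is an $(n,q,r)$-Steiner system in $\cG^{(q)}(n,p)$.
\end{conj}

For $r=2$ and general $q$, the best bound we know of is the following.

\begin{thm}[Delcourt, Kelly, and Postle~\cite{DKP}]\label{thm:DKP}
Fix $q\ge3$. For admissible $n$ and $p\ge n^{-(q-6)/2}$, asymptotically almost surely there is an $(n,q,2)$-Steiner system in $\cG^{(q)}(n,p)$.
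\end{thm}

The purpose of this paper is to give a simple proof of Theorem~\ref{thm:DKP}. The proof yields a little more.

\begin{thm}\label{thm:main}
For every $q\ge3$ there is a constant $C$ such that, for admissible $n$ and $p\ge Cn^{-(q-2)/2}\log n$, asymptotically almost surely there is an $(n,q,2)$-Steiner system in $\cG^{(q)}(n,p)$.
\end{thm}

This contains Theorem~\ref{thm:DKP}, since $n^2\ge C\log n$ for large $n$. It also confirms, up to the logarithm, the suggestion in~\cite{DKP} that the $6$ in the exponent could be lowered to $2$.

We work with graphs. Fix $q\ge 3$, and let \textit{clique} always mean a copy of $K_q$. A \textit{packing} of a graph is a set of edge-disjoint cliques in it, and a \textit{decomposition} is a packing that covers every edge. A graph is \textit{divisible} if $q-1$ divides each degree and $\binom q2$ divides the number of edges. Thus an $(n,q,2)$-Steiner system is a decomposition of $K_n$, and $n$ is admissible exactly when $K_n$ is divisible.

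\begin{definition}
A random packing $\cH$ of $K_n$ is \textit{$\sigma$-spread} if $\Prob{\cS\subseteq\cH}\le\sigma^{|\cS|}$ for every packing $\cS$ of $K_n$.
\end{definition}

As in~\cite{DKP}, the theorem of Frankston, Kahn, Narayanan, and Park (Theorem~\ref{thm:FKNP} below) reduces Theorem~\ref{thm:main} to a statement about spread.

\begin{thm}\label{thm:spread}
For every $q\ge3$ there is a constant $C$ such that every sufficiently large divisible $K_n$ has a $Cn^{-(q-2)/2}$-spread random decomposition.
\end{thm}

Our proof of Theorem~\ref{thm:spread} quotes only Chernoff's bound and a standard form of the R\"odl nibble. In particular it reproves Wilson's theorem. The exponent remains a factor of two short of Conjecture~\ref{conj}, which we leave open.

\section{Proof Overview}

\subsection{The Proof via Refined Absorption}

We keep the outer framework of~\cite{DP,DKP,K24}. One reserves a sparse random graph $X\subseteq K_n$ and sets aside an \textit{omni-absorber} for it, that is, a graph $A$ such that $A\cup L$ has a decomposition for every divisible $L\subseteq X$. The nibble covers nearly all other edges, the few it misses are covered with the help of $X$, and $A$ absorbs what remains of $X$.

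The difficulty is to make the cliques of the last step spread. Delcourt, Kelly, and Postle start from the refined omni-absorber theorem, which is the main technical result of~\cite{DP}. They replace each clique that this absorber might use by a layered gadget called a booster, and they place the boosters according to the Lov\'asz Local Lemma distribution. They also use the nibble with reserves theorem, together with a second application of the Local Lemma. We need none of these tools.

\subsection{Building the Omni-Absorber by Hand}

We build $A$ abstractly, on new vertices, and map it into $K_n$ afterwards. There are three ideas.

\begin{enumerate}[(1)]
\item \textit{Halving.} Repeatedly applying $v\mapsto\lfloor v/2\rfloor$ writes every divisible $L\subseteq X$ as an integer combination of a sparse family of generators, each involving at most four pairs. By passing remainders from one generator to the next, we turn this identity into a partition into divisible graphs of bounded size. This replaces the refined omni-absorber theorem.
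\item \textit{Thinness.} A bounded divisible graph has a simple absorber in which each clique ends in $q-2$ new vertices, with no vertex serving in this way for three cliques. So the absorber needs no boosting.
\item \textit{Greedy embedding.} We place the new vertices randomly, one at a time. Once the first two vertices of a clique are placed, the edge they occupy identifies the clique up to $O(1)$ choices. Its other $q-2$ vertices must then hit prescribed targets. By thinness this costs $O(n^{-(q-2)/2})$ per clique. The same lemma covers the edges missed by the nibble.
\end{enumerate}

Several ingredients are borrowed. Fake edges, and the use of a private absorber for each bounded piece, come from~\cite{DP}. The generators form an integral absorber in the spirit of~\cite{K14,K24}, and reducing coefficients modulo a constant also appears in~\cite{K24}. A triangle absorber organized around a fixed family of bounded graphs appears in~\cite[Section~5.3]{CFS}. The absorber in~(2) is a variant of the transformer construction of Barber, K\"uhn, Lo, and Osthus~\cite{BKLO}. Its grid is the basic booster of~\cite{DKP}, where the factor $1/2$ arises for the same reason. Deriving the spread of cliques from that of vertices is also the approach of~\cite{DKP} and of~\cite{LP}. Section~\ref{s:nibble} combines the edge gadgets of~\cite{BKLMO}, the regularity boosting of~\cite{GKLO}, and the sparsification of~\cite{DKP}. To our knowledge, what is new is the construction in~(1), the observation that boosters can be dispensed with, and the count in~(3).

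\subsection{Outline of Paper}

Section~\ref{s:prelim} states the two theorems we quote. Section~\ref{s:omni} carries out~(1) and~(3), assuming the absorber in~(2), which is built in Section~\ref{s:thin}. Section~\ref{s:nibble} treats the nibble, and Section~\ref{s:main} proves Theorems~\ref{thm:spread} and~\ref{thm:main}.

\section{Preliminaries}\label{s:prelim}

Throughout, $V=\{0,\dots,n-1\}$ is the vertex set of $K_n$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $q$.

\subsection{Spread and Thresholds}

We use the main result of~\cite{FKNP} in its usual binomial form.

\begin{thm}[Frankston, Kahn, Narayanan, and Park]\label{thm:FKNP}
There is an absolute constant $K$ with the following property. Let $\cH$ be a random $\ell$-subset of a finite set $Z$ such that $\Prob{\cS\subseteq\cH}\le\sigma^{|\cS|}$ for all $\cS\subseteq Z$. If $p\ge K\sigma\log\ell$, then a binomial $p$-random subset of $Z$ contains a possible value of $\cH$ with probability tending to $1$ as $\ell\to\infty$.
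\end{thm}

\subsection{The Nibble}

The following is the case of~\cite[Theorem~1.2]{EGJ} with $\delta=1/2$ and weights in $\{0,1\}$.

\begin{thm}[Ehard, Glock, and Joos]\label{thm:EGJ}
For every $r\ge2$ there is $c>0$ such that the following holds for all large $D$. Let $\Gamma$ be an $r$-uniform hypergraph with at most $\exp(D^c)$ edges, degrees at most $D$, and codegrees at most $\sqrt D$. Given at most $\exp(D^c)$ sets $E_i\subseteq E(\Gamma)$, each of size at least $D^{3/2}$, there is a matching of $\Gamma$ that contains at least $(1-D^{-c})|E_i|/D$ edges of $E_i$ for every $i$.
\end{thm}

\section{Thin Omni-Absorber Theorem}\label{s:omni}

Our constructions add \textit{new} vertices to a given graph. We always order the vertices so that the given ones come first and the new ones follow in order of introduction, with ties broken arbitrarily.

\begin{definition}
The \textit{tail} of a clique is the set of its last $q-2$ vertices. A packing is \textit{thin} if no vertex lies in the tails of three of its cliques.
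\end{definition}

\begin{definition}
A \textit{$(d,\eta)$-template} is a graph $T$ on $V\cup W$, where $W$ is a set of new vertices, together with a family $\cF$ of cliques of $T$, such that
\begin{itemize}
\item $|W|\le\eta n^2$, $\Delta(T)\le\eta n$, and every vertex of $W$ has degree at most $d$;
\item every clique of $\cF$ has its tail in $W$, and every edge lies in at most $d$ cliques of $\cF$.
\end{itemize}
\end{definition}

\begin{thm}\label{thm:omni}
There is an integer $d=d(q)$ such that the following holds whenever $n^{-1/2}\le\eps\le1$. For every graph $X$ on $V$ with $\Delta(X)\le\eps^2n$ there is a $(d,d\eps)$-template $(X\cup A,\cF)$, with $A$ edge-disjoint from $X$, such that for every divisible $L\subseteq X$ the graph $A\cup L$ has a thin decomposition contained in $\cF$.
\end{thm}

Before proving this, we show how thinness produces spread.

\subsection{Spread Embedding}

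\begin{lem}\label{lem:embed}
Let $d\ge1$ be an integer, let $0<\gamma\le1$, and let $1/n\le\eta\le\gamma^2/(10d^2)^2$. Let $G$ be a graph on $V$ in which every set of at most $d$ vertices has at least $\gamma n$ common neighbors. For every $(d,\eta)$-template $(T,\cF)$ there is a random map $\phi\colon V\cup W\to V$, fixing $V$ pointwise, with the following properties.
\begin{enumerate}[(a)]
\item In every outcome, $\phi$ maps the edges of $T$ to distinct edges of $K_n$, it maps the edges meeting $W$ to edges of $G$, and $\Delta(\phi(T))\le3d\sqrt\eta\,n$.
\item For every packing $\cS$ of $K_n$,
\[
\Prob{\cS=\phi(\cP)\text{ for some thin packing }\cP\subseteq\cF}\le\left(d\,q!\left(\frac2{\gamma n}\right)^{(q-2)/2}\right)^{|\cS|}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Regard the vertices of $V$ as already placed, and place those of $W$ in order. An edge of $K_n$ is \textit{used} if it is the image of an edge of $T$ whose ends have both been placed. A vertex of $V$ is \textit{full} if at least $\sqrt\eta\,n$ vertices of $W$ have been placed on it. To place $w$, let $U$ be the set of images of its placed neighbors. Choose $\phi(w)$ uniformly among the common neighbors of $U$ in $G$ that are
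\begin{itemize}
\item not full,
\item not joined to $U$ by a used edge, and
\item not the image of a placed vertex that shares a neighbor with $w$ in $T$.
\end{itemize}
By the first rule, every vertex always lies in at most $\eta n+d(\sqrt\eta\,n+1)\le3d\sqrt\eta\,n$ used edges. The three rules therefore exclude at most
\[
\sqrt\eta\,n+3d^2\sqrt\eta\,n+d\eta n\le5d^2\sqrt\eta\,n\le\gamma n/2
\]
vertices, leaving at least $\gamma n/2$ choices. By the third rule, the placed neighbors of $w$ have distinct images. So the edges created by placing $w$ are distinct, and by the second rule they were not used before. This proves~(a).

For~(b), number the cliques of $\cF$ through each edge of $T$. A \textit{guess} specifies, for each $S\in\cS$, an ordering $s_1,\dots,s_q$ of its vertices and a number $i_S\le d$. There are $(d\,q!)^{|\cS|}$ guesses.

Fix a guess and watch the process. For each $S\in\cS$, as soon as $s_1s_2$ is used, say as the image of $e$, take the $i_S$th clique of $\cF$ through $e$, if there is one. Give the vertices of its tail, in order, the \textit{targets} $s_3,\dots,s_q$. A vertex keeps only the first target it receives. Call a step \textit{critical} if the vertex being placed already has a target. Say the guess \textit{succeeds} if there are at least $k=\lceil(q-2)|\cS|/2\rceil$ critical steps and each of them hits its target. The earlier steps determine whether a step is critical and what its target is, and any given target is hit with conditional probability at most $2/(\gamma n)$. Hence the guess succeeds with probability at most $(2/(\gamma n))^k$.

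Now suppose $\cS=\phi(\cP)$ for a thin packing $\cP\subseteq\cF$. For $Q\in\cP$ and $S=\phi(Q)$, order $S$ as $Q$ is ordered, and let $i_S$ be the number of $Q$ at the edge $e$ joining its first two vertices. By~(a), $e$ is the only edge mapped to $s_1s_2$. So under this guess the vertices that receive targets are exactly those in the tails of $\cP$. Each receives its target before it is placed, and hits it. By thinness there are at least $k$ such vertices, so the guess succeeds. A union bound over guesses proves~(b).
\end{proof}

\subsection{Generators}

A \textit{pair} is an unordered pair $uv$ of vertices of $V$, where $u=v$ is allowed. A \textit{weighting} is an integer-valued function on pairs. We write $[uv]$ for the indicator of $uv$, and we identify a graph on $V$ with the sum of the indicators of its edges. Degrees and the number of edges extend linearly to weightings, with $[vv]$ having degree $2$ at $v$. So it makes sense to call a weighting divisible, and the divisible weightings form a group. A weighting \textit{involves} the pairs on which it is nonzero, and the vertices of those pairs.

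\begin{lem}\label{lem:gen}
Let $X$ and $\eps$ be as in Theorem~\ref{thm:omni}. There is a set $\cR$ of nonzero divisible weightings, each involving at most four pairs, such that every vertex is involved in $O(\eps n)$ of them and every divisible $L\subseteq X$ is an integer combination of them.
\end{lem}

\begin{proof}
Write $v'=\lfloor v/2\rfloor$. Let $Y_0=E(X)$, let $Y_{k+1}=\{u'v':uv\in Y_k\}$, and let $Y=\bigcup_kY_k$. If $2^k\le n$, then a vertex lies in at most $\min\{2^k\eps^2n,\,2n/2^k\}$ pairs of $Y_k$. If $2^k>n$, then $Y_k\subseteq\{00\}$. Summing the first bound over $2^k\le1/\eps$ and the second over $2^k>1/\eps$, we see that each vertex lies in $O(\eps n)$ pairs of $Y$.

Let $\cR$ consist of the nonzero weightings among the following, all of which are divisible:
\begin{enumerate}[(i)]
\item $[uv]+[u'v']-[uu']-[vv']$ for $uv\in Y$;
\item $(q-1)\big([vv']-[v'v'']\big)$ for $v\in V$;
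\item $\binom q2[00]$.
\end{enumerate}
A vertex $x$ is involved in~(i) only if $uv$ contains $x$, $2x$, or $2x+1$, and it is involved in~(ii) for at most seven values of $v$. This gives the bound $O(\eps n)$.

Let $L\subseteq X$ be divisible. Using~(i), replace each $[uv]$ in $L$ by $[uu']+[vv']-[u'v']$, then do the same to $[u'v']$, and continue until $[00]$ is reached. Since $0'=0$, the result is a divisible weighting of the form $\sum_va_v[vv']$. If $v>0$ is largest with $a_v\ne0$, then $v$ has degree $a_v$, so $q-1$ divides $a_v$. Subtracting a multiple of~(ii) makes $a_v$ zero and alters only $a_{v'}$ besides. Repeating this leaves a divisible weighting $a_0[00]$, which is a multiple of~(iii).
\end{proof}

\subsection{Proof of the Thin Omni-Absorber Theorem}

We need absorbers for single graphs. The next lemma is proved in Section~\ref{s:thin}.

\begin{lem}\label{lem:thin}
For every divisible graph $F$ there is a graph $A_F$, with size bounded in terms of $q$ and $e(F)$ and with a new vertex in every edge, such that $A_F$ and $A_F\cup F$ both have thin decompositions whose tails consist of new vertices.
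\end{lem}

A \textit{fake edge} on a pair $uv$ is obtained from a clique on $q$ new vertices by replacing one edge $xy$ with the edges $ux$ and $vy$. It has $\binom q2+1$ edges, its new vertices have degree $q-1$, and its degrees on $V$ are those of $[uv]$. For the purposes of divisibility it therefore behaves exactly like $[uv]$.

\begin{proof}[Proof of Theorem~\ref{thm:omni}]
Take $\cR$ from Lemma~\ref{lem:gen}, and put $N=q(q-1)$. For each pair $f$ involved in some member of $\cR$, list the members involving it as $R_1,\dots,R_k$. For each $i<k$, create a \textit{bundle} of $N$ fake edges on $f$ and declare them \textit{available} to $R_i$ and $R_{i+1}$. If $f\in E(X)$, declare the edge $f$ available to $R_1$.

For $R\in\cR$, let $G_R$ be the union of everything available to $R$. It has $O(1)$ edges. For every divisible subgraph $F$ of $G_R$, regarded as a set of edges, add a copy $A_{R,F}$ of $A_F$ with its own new vertices. Let $A$ be the union of all the fake edges and all the graphs $A_{R,F}$, and let $W$ be the set of all their new vertices. Let $\cF$ consist of the cliques in the two decompositions that Lemma~\ref{lem:thin} provides for each $(R,F)$. Their tails lie in $W$.

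The graphs $G_R\cup\bigcup_FA_{R,F}$ have size $O(1)$, they cover $A$, and each clique of $\cF$ lies in one of them. Each vertex of $V$ lies in $O(\eps n)$ of these graphs, so there are $O(\eps n^2)$ of them. Each edge, and each vertex of $W$, lies in at most two. Hence $(X\cup A,\cF)$ is a $(d,d\eps)$-template for some $d=d(q)$.

Now let $L\subseteq X$ be divisible, and write $L=\sum_{R\in\cR}c_RR$ with integers $c_R$. By a \textit{copy} of $f$ we mean a fake edge on $f$, or $f$ itself if $f\in E(L)$. We give every copy to a member of $\cR$ to which it is available, in such a way that for all $R$ and $f$,
\begin{equation}\label{eq:carry}
\text{the number of copies of $f$ given to $R$ is congruent to $c_RR(f)$ modulo $N$.}
\end{equation}
A pair involved in no member of $\cR$ has no copies. For any other pair $f$, let $R_1,\dots,R_k$ be its list. Give $f$ to $R_1$ if $f\in E(L)$. Then, for $i=1,\dots,k-1$ in turn, give $R_i$ as many fake edges from the $i$th bundle as are needed for~\eqref{eq:carry}, and pass the rest of that bundle to $R_{i+1}$. The total number of copies of $f$ is
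\[
L(f)+(k-1)N\equiv\sum_{i=1}^kc_{R_i}R_i(f)\pmod N,
\]
so~\eqref{eq:carry} holds for $R_k$ as well.

Let $F_R\subseteq G_R$ be the union of the copies given to $R$. Since $c_RR$ is divisible and $N$ is a multiple of both $q-1$ and $\binom q2$, \eqref{eq:carry} shows that $F_R$ is divisible. The graph $A\cup L$ is the edge-disjoint union of the graphs $A_{R,F_R}\cup F_R$ and the graphs $A_{R,F}$ with $F\ne F_R$. Each of these has a thin decomposition in $\cF$ whose tails lie among the new vertices of its own absorber. Together they form a thin decomposition of $A\cup L$.
\end{proof}

\section{Construction of Thin Absorbers}\label{s:thin}

The building block is a gadget that absorbs either one of two stars with the same leaves.

Let $x$ and $z$ be distinct vertices, and let $P$ be a set of $q-1$ other vertices. Form a $(q-1)\times(q-1)$ array whose first row is $P$ and whose other entries are new vertices. The \textit{switch} for $(x,z,P)$ is the graph that joins each new vertex to $x$, to $z$, and to the other vertices in its row and its column.

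The switch together with the star from $x$ to $P$ has a decomposition: add $x$ to each column, and add $z$ to each row except the first. Exchanging $x$ and $z$ decomposes the switch together with the star from $z$ to $P$. In both cases every clique has at least $q-2$ new vertices, and every new vertex lies in exactly two cliques. So both decompositions are thin, and their tails consist of new vertices.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $F_1=F$ and $m=e(F)$. Let $F_2$ consist of $m/\binom q2$ disjoint cliques on new vertices. We first trade $F_1$ and $F_2$ for two star forests with the same leaves, and then link these by switches.

For $j\in\{1,2\}$, list the edges of $F_j$ as $x^j_{i,1}x^j_{i,2}$ with $i\in[m]$. Introduce a set $B_i$ of $q-2$ new vertices for each $i\in[m]$. Then introduce a set $B_{b,k}$ of $q-2$ new vertices for each $b\in\bigcup_iB_i$ and $k\in\{1,2\}$. Define the following graphs.
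\begin{itemize}
\item $Z$ consists of all edges inside the sets $B_i$, all edges inside the sets $B_{b,k}\cup\{b\}$, and, for each $i$, all edges from $B_i$ to the four vertices $x^j_{i,k}$.
\item $S_j$ joins $x^j_{i,k}$ to every vertex of $B_{b,k}$, for all $i\in[m]$, $b\in B_i$, and $k\in\{1,2\}$.
\end{itemize}
Then $F_1\cup Z\cup S_2$ is decomposed by the cliques on the sets
\begin{equation}\label{eq:cliques}
B_i\cup\{x^1_{i,1},x^1_{i,2}\}\qquad\text{and}\qquad B_{b,k}\cup\{b,x^2_{i,k}\}\qquad(i\in[m],\ b\in B_i,\ k\in\{1,2\}).
\end{equation}
Exchanging the superscripts gives a decomposition of $F_2\cup Z\cup S_1$. In both, the tails are the disjoint sets $B_i$ and $B_{b,k}$.

Both $S_1$ and $S_2$ are star forests with leaf set $B=\bigcup_{b,k}B_{b,k}$. A vertex $x$ of $F_j$ has degree $(q-2)^2d_{F_j}(x)$ in $S_j$, which is a multiple of $q-1$. So we can partition the edges of each $S_j$ into stars with $q-1$ leaves, and the leaf sets of these stars partition $B$. Introduce a new vertex $z$. Let $\Sigma$ consist of the star from $z$ to $B$ and, for each star in the two partitions, a switch for $(x,z,P)$, where $x$ is the center of that star and $P$ is its leaf set.

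The graph $\Sigma\cup S_1$ has a decomposition: the switches belonging to $S_1$ absorb their own stars, and those belonging to $S_2$ absorb the star from $z$ to $B$. By symmetry, so does $\Sigma\cup S_2$. Put $A_F=F_2\cup Z\cup S_1\cup S_2\cup\Sigma$. Every edge of $A_F$ contains a new vertex, and we have the edge-disjoint unions
\[
A_F=(F_2\cup Z\cup S_1)\cup(\Sigma\cup S_2)\qquad\text{and}\qquad A_F\cup F=(F_1\cup Z\cup S_2)\cup(\Sigma\cup S_1)\cup F_2.
\]
We have decomposed each bracket, and $F_2$ is a disjoint union of cliques. Every tail lies in a component of $F_2$, in a set $B_i$ or $B_{b,k}$, or among the new vertices of a switch. These sets are pairwise disjoint. In either decomposition, a vertex in a set of the last kind lies in at most two tails, and any other vertex lies in at most one. So both decompositions are thin.
\end{proof}

\section{Spread Nibble}\label{s:nibble}

\begin{lem}\label{lem:nibble}
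There is $\eps_0=\eps_0(q)>0$ such that the following holds for every $\xi>0$ and all large $n$. Every graph $G$ on $V$ with $\delta(G)\ge(1-\eps_0)n$ has an $O(n^{5/2-q})$-spread random packing whose uncovered edges always form a graph of maximum degree at most $\xi n$.
\end{lem}

\begin{proof}
Put $m=\binom{n-2}{q-2}$. We first find weights $w(Q)\in[0,2/m]$ on the cliques of $G$ such that the cliques through each edge have total weight $1$.

Let $K$ be a copy of $K_{q+2}$ in $G$, and let $e$ be an edge of $K$. Define $w_{e,K}(Q)=\alpha_i$ if $Q\subseteq K$ contains exactly $i$ ends of $e$, and $w_{e,K}(Q)=0$ if $Q\not\subseteq K$. An edge of $K$ sharing two, one, or no ends with $e$ receives total weight
\[
\tbinom q2\alpha_2,\qquad\tbinom{q-1}2\alpha_2+(q-1)\alpha_1,\qquad\tbinom{q-2}2\alpha_2+2(q-2)\alpha_1+\alpha_0,
\]
respectively. Choose the constants $\alpha_2,\alpha_1,\alpha_0$ in turn so that these totals are $1,0,0$.

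For small $\eps_0$, each edge $e$ of $G$ lies in $(1-c_e)m$ cliques, where $0\le c_e=O(\eps_0)$, and in $k_e=\Omega(n^q)$ copies of $K_{q+2}$. The weights
\[
w(Q)=\frac1m+\sum_{(e,K)}\frac{c_e}{k_e}\,w_{e,K}(Q)
\]
give every edge total weight $1$. For each $Q$, the sum has $O(n^2)$ nonzero terms, each of absolute value $O(\eps_0n^{-q})$. So $0\le w(Q)\le2/m$ if $\eps_0$ is small enough.

Keep each clique $Q$ independently with probability $\sqrt n\,w(Q)$. Let $\Gamma$ be the $\binom q2$-uniform hypergraph on $E(G)$ whose edges are the kept cliques. Each degree of $\Gamma$ has mean $\sqrt n$. Two edges of $G$ lie in at most $n^{q-3}$ common cliques, so each codegree has mean $O(n^{-1/2})$. By Chernoff's bound, with probability at least $1/2$ all degrees are $\sqrt n\pm n^{1/3}$ and all codegrees are at most $n^{1/4}$. Condition on this event.

For $v\in V$, the set $E_v$ of kept cliques containing $v$ has size at least $d_G(v)(\sqrt n-n^{1/3})/(q-1)$. Apply Theorem~\ref{thm:EGJ} to these sets with $D=\sqrt n+n^{1/3}$. It gives a packing $\cM$ of kept cliques that covers $(1-o(1))d_G(v)$ edges at every $v$, as required. A nonempty packing $\cS$ can lie in $\cM$ only if all its cliques were kept. Allowing for the conditioning,
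\[
\Prob{\cS\subseteq\cM}\le2\left(2\sqrt n/m\right)^{|\cS|}\le\left(4\sqrt n/m\right)^{|\cS|}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:spread}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Take $d$ from Theorem~\ref{thm:omni} and $\eps_0$ from Lemma~\ref{lem:nibble}. Choose $\eps>0$ small in terms of $d$ and $\eps_0$, and put $\gamma=(\eps^2/2)^q$ and $\eta=\gamma^2/(10q^2)^2$. All these constants depend only on $q$. Let $n$ be large.

Fix a graph $X$ on $V$ with $\Delta(X)\le\eps^2n$ in which every set of at most $q-1$ vertices has at least $\gamma n$ common neighbors. By Chernoff's bound, a binomial random graph of density $\eps^2/2$ has these properties with high probability. Let $(X\cup A,\cF)$ be the template given by Theorem~\ref{thm:omni}. We make three random choices in succession.

\begin{enumerate}[(1)]
\item Embed $(X\cup A,\cF)$ by Lemma~\ref{lem:embed}, with host graph $K_n$ and parameters $(d,1/2,d\eps)$ in place of $(d,\gamma,\eta)$. Call the map $\phi$. Then $\phi(A)$ is edge-disjoint from $X$. The graph $G=K_n-(X\cup\phi(A))$ has minimum degree at least $n-1-3d\sqrt{d\eps}\,n\ge(1-\eps_0)n$.

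\item Apply Lemma~\ref{lem:nibble} to $G$. This gives a packing $\cM$ such that the graph $J$ of uncovered edges of $G$ has $\Delta(J)\le\eta n/q$.

\item Extend each edge of $J$ to a clique by adding $q-2$ new vertices of its own. These cliques form a thin packing, and together with their union they form a $(q-1,\eta)$-template. Embed it by Lemma~\ref{lem:embed}, with host graph $X$ and parameters $(q-1,\gamma,\eta)$. The image is a packing $\cC$ of $J\cup X$ that covers $J$.
\end{enumerate}

Let $L$ consist of the edges of $X$ not covered by $\cC$. The graph $A$ has a decomposition, by Theorem~\ref{thm:omni} applied to the empty subgraph of $X$, and hence so does $\phi(A)$. Thus $L$ is obtained from the divisible graph $K_n$ by deleting edge-disjoint cliques, and so it is divisible. Let $\cQ\subseteq\cF$ be a thin decomposition of $A\cup L$. Then
\[
\cH=\phi(\cQ)\cup\cM\cup\cC
\]
is a decomposition of $K_n$.

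Let $\cS$ be a packing of $K_n$. If $\cS\subseteq\cH$, then for one of the $3^{|\cS|}$ ordered partitions $(\cS_1,\cS_2,\cS_3)$ of $\cS$, all of the following events occur:
\[
\cS_1=\phi(\cP)\text{ for some thin packing }\cP\subseteq\cF,\qquad\cS_2\subseteq\cM,\qquad\cS_3\subseteq\cC.
\]
The $i$th event is determined by the first $i$ choices. Given any outcome of the earlier choices, it has probability at most $\sigma^{|\cS_i|}$, where $\sigma=O(n^{-(q-2)/2})$. For $i=1$ and $i=3$ this is Lemma~\ref{lem:embed}(b). For $i=2$ it is Lemma~\ref{lem:nibble}, since $q-5/2\ge(q-2)/2$. Therefore $\Prob{\cS\subseteq\cH}\le(3\sigma)^{|\cS|}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:DKP}]
Apply Theorem~\ref{thm:FKNP} to the random decomposition from Theorem~\ref{thm:spread}, with $Z$ the set of all cliques of $K_n$ and $\ell=\binom n2/\binom q2\le n^2$. A set of cliques that is not a packing is never contained in $\cH$, so the hypothesis holds for all $\cS\subseteq Z$. This gives Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:DKP}.
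\end{proof}

\end{document}
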